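\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\begin{document}

\title[Elementary $t$-design curves on $S^3$]{An elementary construction of asymptotically optimal $t$-design curves on $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed curve on a sphere is a \emph{$t$-design curve} if every polynomial of degree at most $t$ has the same average along the curve as over the sphere. Lindblad proved that $S^3$ carries a simple $t$-design curve of length $Ct^2$ for every $t\geq1$ and every $C$ above an absolute constant. The known proofs rest on Brouwer degree theory, either directly or through the existence of small spherical designs. We give a short, self-contained proof by writing down such a curve and integrating monomials along it. The only input beyond calculus is the Fourier series of $|\sin x|$, and the constant may be taken to be $45\pi$.
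\end{abstract}

\maketitle

\section{Background and main results}
\label{sec:intro}

\begin{definition}[Ehler and Gr\"ochenig {\cite[Definition 2.1]{EG}}]\label{def:design}
Let $\gamma:[0,T]\to S^d$ be a continuous, piecewise smooth, closed curve of length $\ell(\gamma)$ which has finitely many self-intersections. We call $\gamma$ a \emph{$t$-design curve} if every polynomial $f$ on $\mathbb R^{d+1}$ of degree at most $t$ satisfies
\begin{equation}\label{eq:design}
\frac1{\ell(\gamma)}\int_0^Tf(\gamma(s))|\gamma'(s)|\,ds=\int_{S^d}f\,d\sigma,
\end{equation}
where $\sigma$ is the uniform probability measure on $S^d$. We call $\gamma$ \emph{simple} if it is injective on $[0,T)$.
\end{definition}

These curves are one-dimensional counterparts of the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS}. Ehler and Gr\"ochenig showed that the length of a $t$-design curve on $S^d$ is at least a constant times $t^{d-1}$, and that this order is attained on $S^2$ \cite[Theorems 1.1--1.2]{EG}. Their curves are built on the small spherical designs which Bondarenko, Radchenko, and Viazovska \cite{BRV} obtained from Brouwer degree theory. Lindblad \cite{L24} attained the optimal order on $S^3$ by lifting these curves through the Hopf map. We give a new proof of that result, with an explicit constant in place of an unspecified one.

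\begin{theorem}[Main Theorem; cf.\ Theorem 1.2 of Lindblad \cite{L24}]\label{thm:main}
For every integer $t\geq1$ and every real $C\geq45\pi$, the sphere $S^3$ carries a simple $t$-design curve of length $Ct^2$.
\end{theorem}

Two more general results have since been proved. Ehler \cite{Ehler} attained the optimal order on every closed, connected Riemannian manifold of dimension at least $2$, using equal-area partitions, oscillation estimates for polynomials, curves with adjustable local detours, and Brouwer degree theory. Lindblad \cite[Theorem 1.1]{L26} extended the lifting method to other spaces, again starting from existence theorems for small designs. Our proof is confined to $S^3$, but it needs no earlier result on designs and no fixed point or degree argument. It consists of checking a formula.

\begin{theorem}\label{thm:curve}
Let $N\geq3$ be odd and let $L\geq5\pi N^2$. For a function $\psi$ defined in \eqref{eq:psi} below, the curve
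\begin{equation}\label{eq:gamma}
\gamma(s)=e^{i\psi(s)}\bigl(e^{-iNs}\cos s,\;e^{iNs}\sin s\bigr)\in S^3\subset\mathbb C^2,\qquad 0\leq s\leq N\pi,
\end{equation}
is a simple $(N-1)$-design curve of length $L$.
\end{theorem}

To deduce Theorem \ref{thm:main}, let $N$ be whichever of $t+1$ and $t+2$ is odd. Then $3\leq N\leq3t$, so $L:=Ct^2\geq5\pi N^2$.

Several ingredients of the construction come from earlier work. Joining copies of an arc rotated along Hopf fibers, and using a zigzag phase with a free parameter to close the curve and remove its self-intersections, are ideas of Lindblad \cite{L24}; for related constructions of point sets, see Kuperberg \cite{Kuperberg} and Okuda \cite{Okuda}. The principle that motion along the fibers can turn a weighted design curve into an unweighted one appears in \cite[Theorems 1.2 and 3.1]{L26}. It requires a weight bounded away from zero, so it does not apply to the explicit weighted curves on $S^2$ in \cite[Theorem 1.2]{L25}, whose weights vanish at the poles. The Hopf image of \eqref{eq:gamma} is a spherical Lissajous curve, and curves of this kind were used for quadrature on $S^2$ by Erb \cite{Erb} and Kunis \cite[Section 4.2]{Kunis}. Our weight is the positive trigonometric polynomial behind the quadrature rules of Fej\'er \cite{Fejer} and of Clenshaw and Curtis \cite{CC}. What we add is the observation that $O(N)$ times this weight dominates the speed of this Lissajous curve everywhere, including at the poles. That inequality takes the place of the theorems of \cite{BRV} and \cite{EG}.

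Section \ref{sec:const} contains the whole proof of Theorem \ref{thm:curve}. Section \ref{sec:explicit}, which is not needed for the proof, fixes the one free parameter in $\psi$ and gives examples.

\section{Building $t$-design curves using a truncated Fourier series}
\label{sec:const}

We first explain the idea. In the coordinates
\begin{equation}\label{eq:coords}
(e^{i\xi}\cos s,\;e^{i\eta}\sin s),\qquad s\in[0,\pi/2],\quad\xi,\eta\in[0,2\pi)
\end{equation}
on $S^3$, we have $d\sigma=\sin2s\,ds\,d\xi\,d\eta/4\pi^2$. An $N$-fold rotational symmetry and the fast factors $e^{\pm iNs}$ will make \eqref{eq:gamma} average out the two angles, so we would like to choose $\psi$ so that $|\gamma'|$ is proportional to $|\sin2s|$. This is impossible, because $|\gamma'|^2\geq1+N^2\sin^22s$ for every $\psi$. However, polynomials of degree less than $N$ cannot distinguish $|\sin2s|$ from its Fourier series truncated at degree $N$. Truncation raises the zeros to height of order $1/N$, which is just what is needed.

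Subsection \ref{sub:lem} defines the truncated series and the phase, and Subsection \ref{sub:proof} checks the resulting curve. Throughout, $N$ and $L$ are as in Theorem \ref{thm:curve}, we set
\[\lambda:=\frac L{N\pi}\geq5N,\qquad\varepsilon:=\frac\pi{4N},\qquad\zeta:=e^{2\pi i/N},\]
and $\langle g\rangle$ denotes the mean of a periodic function $g$ over any of its periods.

\subsection{The weight and the phase}
\label{sub:lem}

Let $n:=\lfloor N/4\rfloor$, so that $4n<N<4n+4$. We use the following classical Fourier series and its partial sum:
\[\frac\pi2|\sin2s|=1-\sum_{k=1}^\infty\frac{2\cos4ks}{4k^2-1},\qquad w(s):=1-\sum_{k=1}^n\frac{2\cos4ks}{4k^2-1}.\]

\begin{lemma}\label{lem:weight}
For all $s$, we have $Nw(s)\geq1$ and $2w(s)\geq|\sin2s|$. Moreover, $\langle Fw\rangle=\frac\pi2\langle F\,|\sin2s|\rangle$ for every trigonometric polynomial $F$ of degree less than $N$.
\end{lemma}

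\begin{proof}
The numbers $\frac2{4k^2-1}=\frac1{2k-1}-\frac1{2k+1}$ sum to $1-\frac1{2n+1}$ over $1\leq k\leq n$ and to $\frac1{2n+1}$ over $k>n$. Hence
\[w(s)\geq\frac1{2n+1}\geq\frac1N,\qquad\frac\pi2|\sin2s|\leq w(s)+\frac1{2n+1}\leq2w(s).\]
The terms omitted from $w$ have frequencies $4k>N$, so they are orthogonal to $F$.
\end{proof}

By Lemma \ref{lem:weight}, $1+N^2\sin^22s\leq5N^2w(s)^2$. Since $\lambda\geq5N$, we may therefore define a smooth, even, $\pi$-periodic function by
\begin{equation}\label{eq:v}
v(s):=\sqrt{\lambda^2w(s)^2-1-N^2\sin^22s}\;\geq\;\sqrt{20}\,Nw(s)\;>\;4.
\end{equation}

\begin{lemma}\label{lem:phase}
For each $\delta\in[0,\pi/N]$, there is a continuous, piecewise smooth function $h_\delta:\mathbb R\to\mathbb R$ with $|h_\delta'|=v$ on each piece such that
\begin{align}
h_\delta(s+\pi)-h_\delta(s)&=2\pi/N&&\text{for all }s\in\mathbb R,\label{eq:shift}\\
h_\delta(x)-h_\delta(-x)&=2\delta&&\text{for all }x\in[\varepsilon,\pi/2-\varepsilon].\label{eq:gap}
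\end{align}
\end{lemma}

\begin{proof}
As $v>4$ and $4\varepsilon=\pi/N$, there are $a\in[0,\varepsilon]$ and $b\in[\pi/2-\varepsilon,\pi/2]$ with $\int_0^av=\delta$ and $\int_b^{\pi/2}v=\pi/N-\delta$. Let $h_\delta(0)=0$, with $h_\delta'=-v$ on $(a,b)+\pi\mathbb Z$ and $h_\delta'=v$ on the complementary intervals. Since $v$ is even,
\[h_\delta(x)-h_\delta(-x)=2\int_{[0,x]\setminus(a,b)}v\qquad\text{for }0\leq x\leq\pi/2.\]
For $x\in[a,b]$ this gives \eqref{eq:gap}. For $x=\pi/2$ it says that the $\pi$-periodic function $h_\delta'$ has integral $2\pi/N$ over a period, which is \eqref{eq:shift}.
\end{proof}

\subsection{Verification of the construction}
\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Define $\gamma$ on all of $\mathbb R$ by \eqref{eq:gamma} with
\begin{equation}\label{eq:psi}
\psi(s):=\frac N2\sin2s+h_\delta(s),
\end{equation}
where $\delta\in[0,\pi/N]$ will be chosen below. Since $N$ is odd, \eqref{eq:shift} gives
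\begin{equation}\label{eq:sym}
\gamma(s+\pi)=\zeta\gamma(s).
\end{equation}
Thus $\gamma$ is $N\pi$-periodic, and its restriction to $[0,N\pi]$ is a continuous, piecewise smooth, closed curve.

\emph{Length.} Differentiating \eqref{eq:gamma} and using \eqref{eq:psi} and \eqref{eq:v}, we find
\begin{align*}
|\gamma'|^2&=1+(\psi'-N)^2\cos^2s+(\psi'+N)^2\sin^2s\\
&=1+N^2\sin^22s+(\psi'-N\cos2s)^2\\
&=1+N^2\sin^22s+v^2=\lambda^2w^2.
\end{align*}
So $|\gamma'|=\lambda w$, and the length is $N\pi\lambda\langle w\rangle=N\pi\lambda=L$.

\emph{Exactness.} The left side of \eqref{eq:design} now equals $\langle g\rangle$, where $g:=(f\circ\gamma)w$. By linearity, we may take $f$ to be a monomial of degree less than $N$ in $z_1,\bar z_1,z_2,\bar z_2$. Then, for all real $s,\xi,\eta$,
\[f(e^{i\xi}\cos s,\;e^{i\eta}\sin s)=e^{i(p\xi+q\eta)}F(s),\qquad F(s)=\cos^js\,\sin^ks,\]
with integers $p,q$ and $j,k\geq0$ satisfying $|p|+|q|\leq j+k<N$. By \eqref{eq:coords}, $\int_{S^3}f\,d\sigma=0$ unless $p=q=0$. There are three cases.
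\begin{itemize}
\item If $p+q\neq0$, then $g(s+\pi)=\zeta^{p+q}g(s)$ by \eqref{eq:sym}, and $\zeta^{p+q}\neq1$. Hence $\langle g\rangle=0$.
\item If $p=-q\neq0$, then $g=e^{2iNqs}Fw$, and $Fw$ is a trigonometric polynomial of degree less than $2N$. Hence $\langle g\rangle=0$.
\item If $p=q=0$, then $j$ and $k$ are even, so $F$ is even and $\pi$-periodic. By Lemma \ref{lem:weight},
\[\langle g\rangle=\langle Fw\rangle=\frac\pi2\langle F\,|\sin2s|\rangle=\int_0^{\pi/2}F(s)\sin2s\,ds=\int_{S^3}f\,d\sigma.\]
\end{itemize}

\emph{Simplicity.} Suppose that $\gamma(x+j\pi)=\gamma(y+k\pi)$ with $j,k\in\mathbb Z$ and $-\pi/2<y\leq x\leq\pi/2$. By \eqref{eq:sym}, $\gamma(x)=\zeta^{k-j}\gamma(y)$. If $x=y$, then $N$ divides $k-j$, so the two parameters agree modulo $N\pi$.

Suppose instead that $x>y$. The moduli of the first coordinates give $\cos x=\cos y$, so $y=-x$ and $0<x<\pi/2$. The ratios of the second coordinate to the first give $e^{2iNx}\tan x=-e^{-2iNx}\tan x$, that is, $e^{4iNx}=-1$. So $x$ is one of the $N$ odd multiples of $\varepsilon$ in $[\varepsilon,\pi/2-\varepsilon]$. Finally, by \eqref{eq:gap}, the arguments of the first coordinates give
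\begin{equation}\label{eq:bad}
N\sin2x-2Nx+2\delta\in\frac{2\pi}N\mathbb Z.
\end{equation}
For each of the $N$ possible values of $x$, only finitely many $\delta\in[0,\pi/N]$ satisfy \eqref{eq:bad}. Choosing $\delta$ outside this finite set of exceptions makes $\gamma$ simple.
\end{proof}

\section{Explicit $t$-design curves}
\label{sec:explicit}

The choice $\delta=\pi/N$ always works. Indeed, \eqref{eq:bad} would then make $\sin2x$ a rational multiple of $\pi$. But $x\in\pi\mathbb Q\cap(0,\pi/2)$, so $\sin2x$ is a nonzero algebraic number, whereas $\pi$ is transcendental \cite{Lindemann}. For this $\delta$, the function built in Lemma \ref{lem:phase} equals $\frac\pi N-\bigl|\frac\pi N-\int_0^sv\bigr|$ on $[-\pi/2,\pi/2]$. After rotation by $e^{-i\pi/N}$, the curve of Theorem \ref{thm:curve} is therefore the concatenation, for $k=0,\dots,N-1$, of the arcs
\[s\mapsto\zeta^k\exp\left(\frac{iN}2\sin2s-i\left|\frac\pi N-\int_0^sv\right|\right)\bigl(e^{-iNs}\cos s,\;e^{iNs}\sin s\bigr),\qquad|s|\leq\frac\pi2,\]
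with $v$ as in \eqref{eq:v}. It consists of $2N$ real-analytic pieces, whatever the prescribed length $L\geq5\pi N^2$.

For $N=3$ the weight is $w=1$, and the formula gives simple $2$-design curves of every length $L\geq45\pi$. For $N=5$ and $N=7$ it is $w=1-\frac23\cos4s$, and the formula gives simple $4$- and $6$-design curves. For example, the average of $|z_1|^4$ along either of these is $\langle w\cos^4s\rangle=\frac38-\frac1{24}=\frac13$, which is its average over $S^3$.

\end{document}
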